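\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tilt}{\mathit{Tilt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
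\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[The Benson--Etingof limit for reductive groups]{Truncated abelian envelopes and the Benson--Etingof limit for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group with Coxeter number $h$ in characteristic $p$. We prove that the abelian envelope of any quotient of the category of tilting modules in which the $m$-th Steinberg module survives agrees with $\Rep(G)$ in an explicit range of weights. For $p\ge h$ the range is given by the bound $p^m(p-h+1)$, which is optimal as soon as also $p\ge 2h-4$. As an application we show that $\Rep(G)$ is the limit of the higher Verlinde categories $\Ver_{p^n}(G)$ along their Frobenius functors, we find the exact range of stabilisation, and we obtain a limit theorem in every characteristic. This extends a theorem of Coulembier, Entova-Aizenbud and Heidersdorf on $SL_2$.
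\end{abstract}

\maketitle

\section{Introduction}

\subsection{Abelian envelopes of quotients of tilting categories}\label{ssec:intro}

The abelian envelope of a rigid symmetric monoidal category is the universal tensor category which receives a faithful monoidal functor from it. Coulembier, Entova-Aizenbud and Heidersdorf proved in \cite[Theorem 3.3.1]{CEH} that, for a semisimple simply connected group $G$, the envelope of the category $\Tilt(G)$ of tilting modules is $\Rep(G)$. More general recognition theorems can be found in \cite{Co, CEOP, FG, FGH}. The envelopes of proper quotients of $\Tilt(G)$ are less familiar: for $SL_2$ they are the higher Verlinde categories $\Ver_{p^n}$ of \cite{BE, BEO, Co}. We show that each such envelope coincides with $\Rep(G)$ in a range of weights which depends only on the Steinberg modules surviving in the quotient.

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $G$ is a connected reductive group over $k$, not a torus, for which $(p-1)\rho$ is a weight. The last condition is automatic if $p$ is odd or $G$ is semisimple and simply connected. We write $St_m=L((p^m-1)\rho)$, we let $h$ be the largest Coxeter number of a component of the root system, and we set
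$$b_m=\begin{cases}p^m(p-h+1)&\mbox{if }p\ge h,\\ p^{m-1}(p-\frac32)&\mbox{if }p<h.\end{cases}$$
For an integer $r\ge0$, let $\Rep^r(G)$ be the category of finite dimensional modules whose weights $\eta$ satisfy $\langle\eta,\alpha^\vee\rangle\le r$ for all roots $\alpha$, and let $\Tilt^r(G)$ consist of the tilting modules in it. Given a symmetric monoidal functor $F$ from $\Tilt(G)$ to a tensor category $\cV$, we denote by $\cV^r\subset\cV$ the full subcategory of subquotients of objects $F(T)$ with $T\in\Tilt^r(G)$. For $\cV=\Ver_{p^n}$ this is the filtration used in \cite{CEH}.

\begin{theorem}\label{thm:A} (Proposition \ref{prop:isolate}, Theorem \ref{thm:equiv}, Proposition \ref{prop:sharp})
Let $\cI$ be a tensor ideal in $\Tilt(G)$ which does not contain $\id_{St_m}$, and let $\cV$ be an abelian envelope of $\Tilt(G)/\cI$. For $r<b_m$, the functor $\Tilt^r(G)\to\cV$ extends to an equivalence
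$$\Rep^r(G)\stackrel{\sim}{\to}\cV^r,$$
compatible with tensor products and braidings within this range. If $G$ is semisimple and simply connected and $p\ge\max(h,2h-4)$, then for each $m$ there is an ideal $\cI$ for which the conclusion fails for all $r\ge b_m$.
\end{theorem}

In particular, if $\cI_1\supset\cI_2\supset\cdots$ are any tensor ideals with zero intersection whose quotients have envelopes $\cV_n$, then $\cV_n^r\simeq\Rep^r(G)$ for $n\gg r$.

\subsection{The limit of Benson and Etingof}

The second main result of \cite{CEH} says that the Frobenius functor gives equivalences $\Fr:\Ver^r_{p^n}\to\Ver^r_{p^{n-1}}$ for $2r<p^{n-2}(p-1)$, and that $\varinjlim_r\varprojlim_n\Ver^r_{p^n}\simeq\Rep(SL_2)$; see \cite[Theorems 4.4.1 and 4.5.3]{CEH}. For $p=2$ this had been conjectured in \cite[Remark 3.14]{BE}. The double limit is modelled on \cite{EHS}.

Newton \cite{Ne} has since constructed categories $\Ver_{p^n}(G)$, as envelopes of quotients of $\Tilt(G)$, for $p\ge\max(h,2h-4)$. They are an example of what we call a tower for $G$, see Definition \ref{def:tower}.

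\begin{theorem}\label{thm:B} (Proposition \ref{prop:tower}, Theorem \ref{thm:limit}, Proposition \ref{prop:sharp})
\begin{enumerate}
\item Let $p\ge\max(h,2h-4)$ and $n\ge2$. The Frobenius functor restricts to an equivalence $\Ver_{p^n}(G)^r\to\Ver_{p^{n-1}}(G)^r$ if
$$r<p^{n-2}(p-h+1).$$
For semisimple simply connected $G$ this inequality is also necessary. The limit along these functors gives an equivalence of tensor categories
$$\Rep(G)\stackrel{\sim}{\to}\varinjlim_r\varprojlim_n\Ver_{p^n}(G)^r.$$
\item For every $p$ there exists a tower $(\cV_n)$ for $G$. For every tower, $\Fr:\cV_n^r\to\cV_{n-1}^r$ is an equivalence if $r<b_{n-2}$, and $\Rep(G)\simeq\varinjlim_r\varprojlim_n\cV_n^r$.
\end{enumerate}
\end{theorem}

For $SL_2$, part (1) doubles the stable range of \cite{CEH}. The closest earlier result is \cite[Theorem 2]{Ne}, which realises $\Ver_{p^n}$ as a Serre quotient of a subcategory of $\Rep(SL_2)$; the case $G=SL_2$ of Theorem \ref{thm:A} can be read off from it. In higher rank, the simple and projective objects of $\Ver_{p^n}(G)$ are classified in \cite{Ne}. What has to be added is control over morphisms and subobjects. In \cite{CEH} this comes from the known fusion rules and first extensions in $\Ver_{p^n}$. We use only the universal property of the envelope, and we do not need Donkin's tilting module conjecture.

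For $p<h$ the bound $b_m$ has the correct order of growth in $m$, see Remark \ref{rem:small}, but we do not determine the optimal constant.

\subsection{Structure of the article}
Section \ref{sec:prel} collects facts about Steinberg modules. In Section \ref{sec:env} we single out the property of abelian envelopes that we need and prove the part of Theorem \ref{thm:A} which is valid for all $p$. Section \ref{sec:opt} establishes the larger range for $p\ge h$. Section \ref{sec:limit} deals with Frobenius functors, the limit and sharpness.

\section{Preliminaries}\label{sec:prel}

\subsection{Tensor categories}
We follow the conventions of \cite{CEH}, and SM means $k$-linear symmetric monoidal. A tensor category is an abelian rigid SM category with $\End(\unit)=k$ in which all objects have finite length. A tensor functor is an exact SM functor, and is always faithful. In a tensor category, tensoring with a non-zero object is exact and faithful.

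An abelian envelope of a rigid SM category $\cD$ is a faithful SM functor $\cD\to\cV$ to a tensor category such that restriction identifies tensor functors out of $\cV$ with faithful SM functors from $\cD$ to tensor categories. We do not require $\cD\to\cV$ to be full.

\subsection{Reductive groups}
Our notation is that of \cite{Ja}. We fix a split $\mathbb{F}_p$-form of $G$, and denote by $G_j$ the Frobenius kernels and by $M^{(j)}$ the Frobenius twists. We use freely that tilting modules are closed under tensor products and duals, and that simple modules have no self-extensions.

The \emph{level} of a weight is $|\eta|=\max_\alpha\langle\eta,\alpha^\vee\rangle$, and the level $|M|$ of a module is the largest level of one of its weights. We have $|M\otimes N|\le|M|+|N|$, $|M^*|=|M|$ and $|M^{(1)}|=p|M|$. If $\mu\le\lambda$ are dominant then $|\mu|\le|\lambda|$, so $|L(\lambda)|=|T(\lambda)|=|\lambda|$. The Lie algebra $\fg$ has level $3$ if there is a component of type $G_2$, and level $2$ otherwise. If the root system is irreducible with highest short root $\alpha_0$, then $|M|$ is the top degree of $M$ in the grading by $\alpha_0^\vee$. In that case levels of non-zero modules add up under tensor products.

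The natural SM functor $K^b(\Tilt(G))\to D^b(\Rep(G))$ is an equivalence. Indeed, it is fully faithful because tilting modules have no higher extensions, and induction on highest weights shows that every $M\in\Rep^r(G)$ is isomorphic to a bounded complex over $\Tilt^r(G)$. In particular, $M$ is a subquotient of an object of $\Tilt^r(G)$.

We set $\ell=\max(1,p-h+1)$, so that $b_m\le p^m\ell$.

\begin{lemma}\label{lem:link}
Every non-zero dominant weight $\gamma\in W_p\cdot0$ has $|\gamma|\ge2\ell$. If the root system is irreducible and $p\ge h$, equality holds only for $\gamma=\ell\alpha_0$.
\end{lemma}
\begin{proof}
We may assume that the root system is irreducible. A non-zero dominant element of the root lattice is $\ge\alpha_0$, so has level at least $2$. This settles the case $p<h$.

Let $p\ge h$ and write $\gamma+\rho=w\rho+p\beta$, with $w\in W$ and $\beta\neq0$ in the root lattice. As $|w\rho|=h-1<p$, the weight $\beta$ is dominant. Hence
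$$|\gamma|=p|\beta|+\langle w\rho,\alpha_0^\vee\rangle-(h-1)\ge 2p-2(h-1)=2\ell.$$
In rank one the last claim is clear, so assume that equality holds and the rank is at least two. Then $|\beta|=2$ and $w=s_{\alpha_0}u$ with $u\in W_I$, where $I$ is the set of simple roots orthogonal to $\alpha_0$. For a simple root $\alpha\notin I$, the root $w^{-1}\alpha$ pairs negatively with $\alpha_0^\vee$, so it is negative. This forces $\langle\beta,\alpha^\vee\rangle\ge1=\langle\alpha_0,\alpha^\vee\rangle$. Thus $\beta-\alpha_0$ is dominant of level zero, so $\beta=\alpha_0$. Now $\langle u\rho,\alpha^\vee\rangle=\langle\gamma+\rho,\alpha^\vee\rangle>0$ for $\alpha\in I$, so $u=1$ and $\gamma=\ell\alpha_0$.
\end{proof}

\subsection{The Steinberg component}\label{ssec:St}
Until the end of Section \ref{sec:opt} we fix $m\ge0$ and write
$$q=p^m,\qquad S=St_m\cong S^*,\qquad A=S^*\otimes S,\qquad\Omega=\ker(\ev:A\to k).$$
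The module $S$ is simple and projective over $G_m$. The functor $W\mapsto S\otimes W^{(m)}$ is an equivalence from $\Rep(G)$ onto a sum of blocks of $\Rep(G)$, the Steinberg component, and it preserves and reflects tilting modules; see \cite[II.10.5]{Ja} and \cite{An}. The summand of a module $Y$ in this component is $S\otimes(\Pi Y)^{(m)}$, where $\Pi Y=\Hom_{G_m}(S,Y)^{(-m)}$.

Let $\Pi_0Y$ be the summand of $\Pi Y$ belonging to the linkage class $W_p\cdot0$. We call $S\otimes(\Pi_0Y)^{(m)}$ the \emph{$S$-part} of $Y$. We will use the exact functor
$$\Theta Z=\Pi_0(S\otimes Z),$$
which is a summand of the Frobenius contraction studied in \cite{An, GK}. If $L(\gamma)$ is a composition factor of $\Theta Z$, then $(q-1)\rho+q\gamma$ is a weight of $S\otimes Z$, so $q\gamma\le\eta$ for a dominant weight $\eta$ of $Z$. Therefore
\begin{equation}\label{eq:level}q\,|\Theta Z|\le|Z|.\end{equation}

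We call a monomorphism, epimorphism or short exact sequence \emph{pure} if it splits after tensoring with $S$. For instance, $\epsilon_X=\ev\otimes\id:A\otimes X\to X$ is a pure epimorphism.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item If $|Z|<2q\ell$, the $S$-part of $S\otimes Z$ is a direct sum of copies of $S$. In particular, every non-zero morphism $S\to S\otimes Z$ is a split monomorphism.
\item If $r<q\ell$, every short exact sequence in $\Rep^r(G)$ is pure, and $S\otimes M$ is tilting for all $M\in\Rep^r(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:level} and Lemma \ref{lem:link}, all composition factors of $\Theta Z$ are trivial, which gives (1). For $M,N\in\Rep^r(G)$ it follows that $\Ext^1(S\otimes M,S\otimes N)=\Ext^1(S,S\otimes N\otimes M^*)=0$. This proves purity. As $M$ is a subquotient of some $T\in\Tilt^r(G)$, the module $S\otimes M$ is a summand of $S\otimes T$.
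\end{proof}

Other conditions for $S\otimes M$ to be tilting are given in \cite{BNPS}.

\subsection{Negligible morphisms}
Since $\End(S)=k$, there is a largest tensor ideal $\cN$ of $\Rep(G)$ which does not contain $\id_S$. In this paper, \emph{negligible} means belonging to $\cN$. Like every tensor ideal, $\cN$ is stable under the adjunctions coming from rigidity.

\begin{lemma}\label{lem:negl}
Let $f:X\to Y$ be a morphism, with adjoint $f':k\to Z=Y\otimes X^*$.
\begin{enumerate}
\item $f$ is not negligible if and only if $\id_S\otimes f'$ is a split monomorphism.
\item If $\id_S\otimes f$ is negligible, so is $f$. Hence $f$ is negligible whenever $i\circ f$ or $f\circ\pi$ is, for a pure monomorphism $i$ or a pure epimorphism $\pi$.
\item If $|M|+|N|<2q\ell$, every negligible morphism $S\otimes M\to S\otimes N$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The morphism $f$ is not negligible if and only if $\id_S$ lies in the ideal generated by $f'$. This means $\id_S=b\circ(\id_U\otimes f')\circ a$ for some $a:S\to U$ and $b:U\otimes Z\to S$. The right-hand side equals $b\circ(a\otimes\id_Z)\circ(\id_S\otimes f')$, which proves (1). If $f$ is not negligible, the ideal generated by $\id_S\otimes f$ contains $\id_{S\otimes S}$. It then contains $\id_S$, as $S$ is a summand of $S\otimes A$. This proves (2). Part (3) follows from Lemma \ref{lem:small}(1) by adjunction.
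\end{proof}

\section{Abelian envelopes}\label{sec:env}
In this section $F:\Tilt(G)\to\cV$ is an SM functor to a tensor category with $F(S)\neq0$.

\subsection{Extension of the functor}
Let $\cT_m$ be the category of modules $M$ for which $S\otimes M$ is tilting. It is closed under duals, summands and extensions. It is also closed under tensor products, since $S\otimes M\otimes N$ is a summand of $S^*\otimes(S\otimes M)\otimes(S\otimes N)$. This category was introduced in \cite{Ne}, where part (1) below is proved for $\cV=\Ver_{p^{m+1}}(G)$. We argue with tilting complexes, as is done for faithful functors in \cite{FGH}.

\begin{lemma}\label{lem:extend}
\begin{enumerate}
\item Up to isomorphism, $F$ has a unique extension to an SM functor $F:\cT_m\to\cV$. It preserves short exact sequences.
\item Every morphism in $\cT_m$ annihilated by $F$ is negligible.
\item For $r<q\ell$, the extension restricts to an exact faithful functor $\Rep^r(G)\to\cV^r$.
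\end{enumerate}
\end{lemma}
\begin{proof}
Consider the triangulated SM functor $\mathbf F:D^b(\Rep(G))\simeq K^b(\Tilt(G))\to D^b(\cV)$. For $M\in\cT_m$ and $i\ne0$ we have $F(S)\otimes H^i\mathbf F(M)\cong H^i\mathbf F(S\otimes M)=0$. So $\mathbf F$ sends $\cT_m$ into $\cV$ and gives the required extension. For any SM extension, $F(\ev):F(A)\to\unit$ is non-zero, hence it is the cokernel of $F(\ev\otimes\id_A-\id_A\otimes\ev)$, see \cite[Proposition 2.3.2]{CEOP}. So $F(M)$ is canonically the cokernel of $F(A\otimes A\otimes M)\to F(A\otimes M)$. Only tilting modules appear here, which gives uniqueness.

Part (2) follows from Lemma \ref{lem:negl}(1). By Lemma \ref{lem:small}(2), $F$ is defined and exact on $\Rep^r(G)$, so it takes values in $\cV^r$. By (2) and Lemma \ref{lem:negl}(3) it annihilates no non-zero object, so it is faithful.
\end{proof}

\subsection{A criterion}\label{ssec:crit}

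\begin{definition}\label{def:isolate}
We say that $F$ \emph{isolates} $S$ if
\begin{enumerate}
\item $F(S)$ is simple;
\item $F(S)$ is not a composition factor of $F(Y)$ for any tilting module $Y$ with zero $S$-part.
\end{enumerate}
\end{definition}

We recall Tannakian reconstruction, see \cite[\S8]{De} and \cite[\S9.4]{Ma}. The coend
$$\cO_F=\int^{T\in\Tilt(G)}F(T)^*\otimes F(T)$$
is a commutative Hopf algebra in the ind-completion of $\cV$. Its comodules in $\cV$ form a tensor category $\cV_F$, and $F$ lifts to an SM functor $\hat F:\Tilt(G)\to\cV_F$. Every natural transformation $F\Rightarrow F\otimes C$, with $C\in\cV$, is the coaction followed by a morphism $\cO_F\to C$. Consequently it maps each subcomodule $K\subset\hat F(T)$ into $K\otimes C$.

\begin{prop}\label{prop:isolate}
The functor $\hat F$ isolates $S$. If $F$ exhibits $\cV$ as the abelian envelope of a quotient $\Tilt(G)/\cI$, then $F$ isolates $S$.
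\end{prop}
\begin{proof}
Choose dual bases $s_i,s_i^*$ of $S,S^*$. Define $\theta_T:T\to T\otimes A$ by
$$s\otimes w\mapsto\sum_i(s_i\otimes w)\otimes(s_i^*\otimes s)$$
on $S\otimes(\Pi T)^{(m)}$, and by zero on the other blocks. This is natural in $T$, because all morphisms in the Steinberg component have the form $\id_S\otimes f^{(m)}$. For a subcomodule $K\subset\hat F(S)$, the morphism $K\to(F(S)/K)\otimes F(S)^*\otimes F(S)$ induced by $F(\theta_S)$ is therefore zero. It is the tensor product of the adjoint of $F(S)\to F(S)/K$ with the inclusion $K\to F(S)$. One of these two must vanish, so $\hat F(S)$ is simple.

Let $Y$ be tilting with zero $S$-part, and suppose that a subcomodule of $\hat F(Y)$ maps onto $\hat F(S)$. The graph of this morphism is a subcomodule of $\hat F(Y\oplus S)$. Projection onto the $S$-part is natural, so it preserves the graph. Hence the graph contains $0\oplus F(S)$, which is absurd.

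If $\cV$ is the envelope of $\Tilt(G)/\cI$, then $F$ and $\hat F$ both have kernel $\cI$. So $\hat F\cong E\circ F$ for a tensor functor $E:\cV\to\cV_F$. As $E$ is exact and faithful, both conditions pass from $\hat F$ to $F$.
\end{proof}

\begin{theorem}\label{thm:equiv}
If $F$ isolates $St_m$ and $r<b_m$, then $F:\Rep^r(G)\to\cV^r$ is an equivalence.
\end{theorem}
\begin{proof}
The functor is exact and faithful by Lemma \ref{lem:extend}. We will show that
\begin{equation}\label{eq:sub}
\mbox{for $M\in\Rep^r(G)$, every subobject of $F(M)$ is $F(M')$ for a submodule $M'\subset M$.}
\end{equation}
This is done in Proposition \ref{prop:allp} for $r<p^{m-1}(p-\frac32)$, and in Proposition \ref{prop:largep} for $p\ge h$ and $r<q\ell$. Essential surjectivity follows at once. Moreover, the graph of any $\phi:F(M)\to F(N)$ is $F(\Gamma)$ for some $\Gamma\subset M\oplus N$. The projection $\Gamma\to M$ is an isomorphism because its image under $F$ is one. So $\Gamma$ is the graph of a preimage of $\phi$, and $F$ is full.
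\end{proof}

\subsection{Subobjects}
From here until the end of Section \ref{sec:opt} we assume that $F$ isolates $S$ and that $r<q\ell$.

\begin{lemma}\label{lem:idem}
Let $M,N\in\Rep^r(G)$.
\begin{enumerate}
\item The map $F:\Hom_G(S\otimes M,S\otimes N)\to\Hom_{\cV}(F(S\otimes M),F(S\otimes N))$ is bijective.
\item For each subobject $K\subset F(M)$ there is an idempotent $e\in\End_G(S\otimes M)$ such that $F(e)$ has image $F(S)\otimes K$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:small} we have $S\otimes N\otimes M^*\cong S^{\oplus a}\oplus Y$, with $Y$ tilting and with zero $S$-part. So (1) follows from Definition \ref{def:isolate} by adjunction.

Consider the objects of $\cV$ which are a direct sum of copies of $F(S)$ and of an object without composition factor $F(S)$. They form a class closed under subquotients, on which $\Hom(F(S),-)$ is exact. This class contains $F(S\otimes M\otimes M^*)$, and hence both terms of the epimorphism
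$$F(S)\otimes K\otimes F(M)^*\to F(S)\otimes K\otimes K^*.$$
Applying $\Hom(F(S),-)$ and adjunction, we find that the identity of $F(S)\otimes K$ extends to a morphism $F(S\otimes M)\to F(S)\otimes K$. Now (2) follows from (1).
\end{proof}

\begin{prop}\label{prop:allp}
Property \eqref{eq:sub} holds if $r<p^{m-1}(p-\frac32)$.
\end{prop}
\begin{proof}
Take $K\subset F(M)$ and $e$ as in Lemma \ref{lem:idem}(2). If $m=0$ we are done, so let $m>0$. Consider the morphism of $G$-modules
$$\beta:\End_k(S)\otimes S\otimes M\to S\otimes M,\qquad a\otimes t\mapsto(1-e)(a\otimes\id_M)e(t).$$
The action of $F(\End_k(S))$ on the first factor preserves $F(S)\otimes K$. So $F(\beta)=0$, and $\beta$ is negligible.

Let $D\subset\End_k(S)$ be the image of the space of distributions on $G$ of order at most $p^{m-1}$. It is a $G$-submodule whose weights are sums of at most $p^{m-1}$ roots. Thus
$$|D\otimes M|+|M|\le3p^{m-1}+2r<2q,$$
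and Lemma \ref{lem:negl}(3) shows that $\beta$ vanishes on $D\otimes S\otimes M$. In other words, the image of $e$ is stable under $D\otimes\id_M$.

The algebra $\mathrm{Dist}(G_m)$ is generated by elements of order at most $p^{m-1}$ and acts irreducibly on $S$. So $D$ generates the algebra $\End_k(S)$. The image of $e$ is therefore $S\otimes M'$ for a subspace $M'\subset M$, which must be a submodule. From $F(S)\otimes K=F(S)\otimes F(M')$ we get $K=F(M')$.
\end{proof}

\section{The optimal range}\label{sec:opt}
In this section $p\ge h$, so $\ell=p-h+1$. The proof of Proposition \ref{prop:allp} loses the level of $D$. To avoid this loss we pass through the Frobenius kernels one at a time, and exploit that the obstruction at each step is a cocycle.

\subsection{Cocycles}
In this subsection $G$ is simple and simply connected. For a module $Z$ we consider the complex of $G$-modules
$$Z\xrightarrow{\ d\ }C^1=Z\otimes\fg^*\xrightarrow{\ \delta\ }C^2=Z\otimes\fg^*\otimes\fg^*,$$
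where $(dv)(x)=xv$ and $(\delta z)(x,y)=xz(y)-yz(x)-z([x,y])$. Note that $\ker d=Z^{G_1}$.

\begin{lemma}\label{lem:cocycle}
Assume $G\ne SL_2$. Let $s\equiv-1\bmod p$ and $Z=M^*\otimes N$ with $M,N\in\Rep^s(G)$. Then $|\ker\delta|\le2s+1$.
\end{lemma}
\begin{proof}
We grade all modules by $\alpha_0^\vee$. Let $z\in\ker\delta$ be homogeneous of degree at least $2s+2$. Its kernel is a Lie subalgebra which contains $\fg_i$ for all $i\ge-1$. We have to show that $z=0$.

If $G$ is not of type $B_n$, $n\ge2$, all simple roots have degree $0$ or $1$. Since $p\ge h$, the Chevalley structure constants $N_{\alpha\beta}$ are invertible in $k$. So $\fg$ is generated by $\fg_{-1}\oplus\fg_0\oplus\fg_1$, and $z=0$.

In type $B_n$ we have $p>2$ and $\fg=\fg_{-2}\oplus\fg_0\oplus\fg_2$, and $z$ maps $\fg_{-2}$ into $(M^*)_s\otimes N_s$. For $x,x'\in\fg_{-2}$ we have $xz(x')=x'z(x)$. Taking components in $(M^*)_s\otimes N_{s-2}$, we see that this remains true if $\fg$ acts on the factor $N$ only, as it will from now on. Since $\fg_2$ annihilates $N_s$, we obtain
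\begin{equation}\label{eq:B}[y,x]z(x')=[y,x']z(x),\qquad\mbox{for }y\in\fg_2.\end{equation}
The natural module has a basis consisting of $v_\pm$, of degree $\pm2$ and with $(v_+,v_-)=1$, and orthonormal vectors $u_1,\dots,u_{2n-1}$ of degree $0$. Let $a\wedge b\in\fg$ act on it by $v\mapsto(b,v)a-(a,v)b$. Put $y_i=v_+\wedge u_i$, $x_i=u_i\wedge v_-$, $t_{ij}=u_i\wedge u_j$ and $z_i=z(x_i)$. Then
$$[y_i,x_j]=\delta_{ij}\,v_+\wedge v_-+t_{ij},$$
and $v_+\wedge v_-$ acts on $N_s$ by the scalar $c=s/2=-1/2$. For distinct $i,j,l$, equation \eqref{eq:B} gives
$$t_{ij}z_i=cz_j,\qquad t_{li}z_j=t_{lj}z_i.$$
So $t_{li}z_j$ is antisymmetric in $l,i$ and symmetric in $i,j$, and hence zero. Using $t_{lj}=[t_{li},t_{ij}]$ we find
$$-cz_l=t_{lj}z_j=t_{li}t_{ij}z_j=c^2z_l.$$
As $c^2+c=-1/4$ and there are at least three indices, all $z_l$ vanish.
\end{proof}

\begin{lemma}\label{lem:step}
Let $m\ge1$. Let $L,N\in\Rep^{q\ell-1}(G)$, with $L$ simple and $\Hom_G(L,N)=0$, and put $Z=L^*\otimes N$. For every morphism $f:S\to S\otimes Z$, the composite $(\id_S\otimes d)\circ f$ is zero or a split monomorphism.
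\end{lemma}
\begin{proof}
First let $G=SL_2$. If $|L|=|N|=q\ell-1$, then $L=S\otimes L(p-2)^{(m)}$ is a simple tilting module, hence a Weyl module, and a vector of highest weight in $N$ gives a non-zero morphism $L\to N$. This is excluded. So $|C^1|<2q\ell$, and Lemma \ref{lem:small}(1) applies.

Now let $G\ne SL_2$. Then $p\ge3$, and $p\ge7$ in type $G_2$. Hence $|\fg|<p$ and $2|\fg|-2<p$. The first inequality shows that $C^1,C^2\in\cT_m$, so $\Theta C^1$ and $\Theta C^2$ are tilting. The second gives $|C^i|<q(2\ell+1)$, so $|\Theta C^i|\le2\ell$ by \eqref{eq:level}. With $\xi=\ell\alpha_0$, Lemma \ref{lem:link} yields
$$\Theta C^i\cong k^{\oplus a_i}\oplus T(\xi)^{\oplus c_i},\qquad i=1,2.$$
By Lemma \ref{lem:cocycle} for $s=q\ell-1$ and by \eqref{eq:level}, the module $\ker\Theta\delta=\Theta(\ker\delta)$ has level less than $2\ell$. So the component $T(\xi)^{\oplus c_1}\to T(\xi)^{\oplus c_2}$ of $\Theta\delta$ is injective on the $\xi$-weight space. The algebra $\End(T(\xi))$ is local, and its residue map is the action on the highest weight line. Hence this component is split injective, and $\ker\Theta\delta$ meets $T(\xi)^{\oplus c_1}$ trivially.

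The morphism $(\id_S\otimes d)\circ f$ corresponds to an invariant vector $v\in\ker\Theta\delta$. If $v\neq0$, its component in $k^{\oplus a_1}$ is non-zero, so $kv$ is a direct summand of $\Theta C^1$.
\end{proof}

\subsection{Morphisms}
We return to general $G$. It is generated by a central torus, which acts trivially on $S$, and the image of the simply connected cover $\tilde G$ of its derived group. So a monomorphism of $G$-modules splits if and only if it splits over $\tilde G$. By Lemma \ref{lem:negl}(1), negligibility can be tested over $\tilde G$.

\begin{prop}\label{prop:hom}
Let $L,N\in\Rep^r(G)$ with $L$ simple. Assume that $N$ is either simple and not isomorphic to $L$, or indecomposable of length two with top $L$. If the restriction of $g:A\otimes L\to N$ to $\Omega\otimes L$ is negligible, then $g=0$.
\end{prop}
\begin{proof}
We view $g$ as a morphism $A\to Z=L^*\otimes N$ whose restriction to $\Omega$ is negligible.

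\emph{Reduction to simple groups.} If the central torus acts on $L$ and $N$ by different characters, then $g=0$. Otherwise we can replace $G$ by $\tilde G$. Suppose that this group is not simple. By the K\"unneth formula and the absence of self-extensions, we can write $G=H_1\times H_2$ with $H_1$ simple, $L=L_1\boxtimes L_2$ and $N=N_1\boxtimes N_2$, where $(L_1,N_1)$ satisfies the hypothesis for $H_1$. We use subscripts in the same way for $S,A,\Omega,Z$. The value of $\ell$ for $H_i$ is at least that for $G$.

Write $g=\sum_tg_t\boxtimes g'_t$, where the $g'_t$ form a basis of $\Hom_{H_2}(A_2,Z_2)=\Hom_{H_2}(S_2,S_2\otimes Z_2)$. By Lemma \ref{lem:small}(1) there are morphisms $S_2\otimes Z_2\to S_2$ dual to this basis. Restricting $g$ to $\Omega_1\boxtimes A_2\subset\Omega$ and composing with them shows that each $g_t|_{\Omega_1}\boxtimes\id_{S_2}$ is negligible. Hence $g_t|_{\Omega_1}$ is negligible for $H_1$, and it suffices to treat $H_1$.

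\emph{The case of a simple simply connected group.} We prove by induction on $0\le j\le m$ that the image of $g$ lies in $Z^{G_j}$. For $j=0$ there is nothing to prove. Assume it for some $j$.

By Steinberg's tensor product theorem, $L=L_0\otimes L'^{(j)}$ with $L'$ simple and $L_0$ simple over $G_j$. Put $N'=\Hom_{G_j}(L_0,N)^{(-j)}$ and $Z'=L'^*\otimes N'$. Then $L_0\otimes N'^{(j)}\subset N$ and $Z^{G_j}=Z'^{(j)}$. It follows that $|L'|,|N'|<p^{m-j}\ell$ and $\Hom_G(L',N')=\Hom_G(L,N)=0$. The inclusion of $Z^{G_j}$ in $Z$ factors as
$$Z'^{(j)}\hookrightarrow L_0^*\otimes L_0\otimes Z'^{(j)}=L^*\otimes(L_0\otimes N'^{(j)})\hookrightarrow L^*\otimes N.$$
The two arrows are pure, by parts (1) and (2) of Lemma \ref{lem:small} respectively. By Lemma \ref{lem:negl}(2), $g|_\Omega$ is still negligible as a morphism to $Z'^{(j)}$.

Write $S=St_j\otimes S'^{(j)}$ with $S'=St_{m-j}$, and let $A',\Omega'$ be the analogues of $A,\Omega$ for $S'$. The functor $St_j\otimes(-)^{(j)}$ is fully faithful, so $g=\ev_{St_j}\otimes g'^{(j)}$ for some $g':A'\to Z'$. If $j=m$, then $g'\in\Hom_G(k,Z')=0$ and the proof is finished.

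Let $j<m$. As $\fg$ acts trivially on $A'/\Omega'$, the map $d:A'\to A'\otimes\fg^*$ lands in $\Omega'\otimes\fg^*$. Since $d\circ g'=(g'\otimes\id)\circ d$ and $St_j^*\otimes St_j\otimes\Omega'^{(j)}\subset\Omega$, the morphism
$$d^{(j)}\circ g=\ev_{St_j}\otimes(d\circ g')^{(j)}$$
factors through $g|_\Omega\otimes\id_{\fg^{*(j)}}$. It is therefore negligible. If $d\circ g'$ were non-zero, Lemma \ref{lem:step} for $m-j$ would show that its adjoint $S'\to S'\otimes Z'\otimes\fg^*$ is split injective. Then $d^{(j)}\circ g$ would be adjoint to a split monomorphism out of $S$, a contradiction. So $g'$ lands in $Z'^{G_1}$, and $g$ lands in $Z^{G_{j+1}}$.
\end{proof}

\subsection{Simple modules}
Let $\cJ$ be the category of direct summands of modules $S\otimes T$ with $T$ tilting. It contains $A\otimes X$ for each $X\in\cT_m$.

\begin{prop}\label{prop:simple}
Let $L\in\Rep^r(G)$ be simple. Consider morphisms $a:R\to L$ and $b:L\to Y$ with $R\in\cJ$. If $b\circ a$ is negligible, then $a$ or $b$ is negligible.
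\end{prop}
\begin{proof}
We may assume $G=\tilde G$. Let $\underline L$ be the contravariant functor $\Hom_G(-,L)/\cN$ on $\cJ$. Morphisms out of objects of $\cJ$ lift along pure epimorphisms, so $\underline L$ is generated by the class of $\epsilon_L$. This class is non-zero by Lemma \ref{lem:negl}(3). It suffices to show that $\underline L$ is a simple functor. Indeed, if $a$ is not negligible, then $\epsilon_L\equiv a\circ u$ modulo $\cN$ for some $u$. So $b\circ\epsilon_L$ is negligible, and hence so is $b$.

\emph{Composition factors.} Write a dominant weight as $\mu=\mu_0+q\mu_1$ with $\mu_0$ $q$-restricted, and set
$$U_\mu=T((q-1)\rho-\mu_0),\qquad R_\mu=T(2(q-1)\rho+w_0\mu_0+q\mu_1).$$
Comparing highest weights shows that $R_\mu$ is a summand of $S\otimes T(\mu_1)^{(m)}\otimes U_\mu^*$. Objects of $\cJ$ are projective over $G_m$, so by \cite[II.E.8]{Ja} the indecomposable ones have highest weights in $(q-1)\rho+X^+$. They are thus exactly the $R_\mu$. Let $D_\mu$ be the simple functor supported at $R_\mu$. We claim that
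\begin{equation}\label{eq:tri}
\underline{L(\lambda)}(R_\mu)=0\ \mbox{ unless }\mu\le\lambda,\qquad\dim\underline{L(\lambda)}(R_\lambda)\le1.
\end{equation}
With $W=\Pi(U_\mu\otimes L(\lambda))$, we have
$$\Hom_G(S\otimes T(\mu_1)^{(m)}\otimes U_\mu^*,L(\lambda))\cong\Hom_G(T(\mu_1),W).$$
Suppose that a non-negligible morphism on the left corresponds to $f$. Then $f^{(m)}$ is not negligible. By Lemma \ref{lem:negl}(1) and the equivalence in Section \ref{ssec:St}, the adjoint $k\to W\otimes T(\mu_1)^*$ of $f$ is split injective. So there is $f':W\to T(\mu_1)$ with $\mathrm{tr}(f'f)\ne0$. Then $f'f$ is not nilpotent, hence invertible, and $f$ is non-zero on the highest weight line. Therefore
$$\dim\underline{L(\lambda)}(R_\mu)\le\dim W_{\mu_1}\le\dim\,(U_\mu\otimes L(\lambda))_{(q-1)\rho+q\mu_1}.$$
The highest weight of $U_\mu\otimes L(\lambda)$ is $(q-1)\rho-\mu_0+\lambda$, with multiplicity one. This proves \eqref{eq:tri}. Thus $\underline{L(\lambda)}$ has finite length, its composition factors are $D_\mu$ with $\mu\le\lambda$, and $D_\lambda$ occurs at most once.

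\emph{Natural transformations.} Let $L,N\in\Rep^r(G)$ be simple and non-isomorphic, and let $\phi:\underline L\to\underline N$ be a natural transformation. Represent $\phi(\epsilon_L)$ by $g:A\otimes L\to N$. Let $u$ be the composite of $\epsilon_{\Omega\otimes L}$ with the inclusion $\Omega\otimes L\subset A\otimes L$. Its source is in $\cJ$, because $S\otimes\Omega$ is a summand of $S\otimes A$. From $\epsilon_L\circ u=0$ we deduce that $g\circ u$, and hence $g|_{\Omega\otimes L}$, is negligible. Proposition \ref{prop:hom} gives $g=0$, so $\phi=0$.

\emph{Conclusion.} We show that $\underline{L(\lambda)}\cong D_\lambda$ for $|\lambda|\le r$, by induction on $\lambda$. By the induction hypothesis and the previous paragraph, no $D_\mu$ with $\mu<\lambda$ is a subfunctor or a quotient of $\underline{L(\lambda)}$. So its top is $D_\lambda$. Its radical has only composition factors $D_\mu$ with $\mu<\lambda$, so it has zero socle and vanishes.
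\end{proof}

\subsection{End of the proof of Theorem \ref{thm:equiv}}

\begin{prop}\label{prop:largep}
Property \eqref{eq:sub} holds if $p\ge h$ and $r<q\ell$.
\end{prop}
\begin{proof}
Let $L\in\Rep^r(G)$ be simple. Take $K\subset F(L)$ and $e$ as in Lemma \ref{lem:idem}(2). Let $a:A\otimes L\to L$ be adjoint to $e$, and let $b:L\to A\otimes L$ be adjoint to $1-e$. Then $F(a)$ has image in $K$ and $F(b)$ vanishes on $K$. So $b\circ a$ is negligible. By Proposition \ref{prop:simple} and Lemma \ref{lem:negl}(3), $e$ is $0$ or $1$. Hence $F(L)$ is simple.

Let $N$ be as in Proposition \ref{prop:hom} and let $\phi:F(L)\to F(N)$. By Lemma \ref{lem:idem}(1) and adjunction, $\phi\circ F(\epsilon_L)=F(g)$ for some $g:A\otimes L\to N$. Then $F$ annihilates $g|_{\Omega\otimes L}$, so $g=0$ and $\phi=0$. Thus $F$ keeps non-isomorphic simple modules non-isomorphic, and it splits no non-trivial extension of two simple modules.

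We have shown that, for simple $M\in\Rep^r(G)$, the first of the maps
$$\Hom_G(L,M)\to\Hom_\cV(FL,FM),\qquad\Ext^1_G(L,M)\to\Ext^1_\cV(FL,FM)$$
is bijective and the second is injective. By induction on length and the four lemma, the two statements hold together for all $M\in\Rep^r(G)$.

Finally, let $0\ne K\subset F(M)$. A simple subobject of $K$ is a composition factor of $F(M)$, so it is isomorphic to some $F(L)$. By the above it comes from a simple submodule $L\subset M$. Now \eqref{eq:sub} follows by induction on the length of $M$, applied to $K/F(L)\subset F(M/L)$.
\end{proof}

\section{On the limit of Benson and Etingof}\label{sec:limit}
The characteristic is again arbitrary.

\subsection{Towers}
Since $St_m=St_1\otimes St_{m-1}^{(1)}$, the Frobenius twist sends $\cT_{m-1}$ to $\cT_m$.

\begin{definition}\label{def:tower}
A \emph{tower} for $G$ is a chain of tensor categories $\cV_1\subset\cV_2\subset\cdots$, each full and closed under subquotients in the next, together with SM functors $F_n:\Tilt(G)\to\cV_n$, such that
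\begin{enumerate}
\item $F_n$ isolates $St_{n-1}$ and annihilates $St_n$;
\item for $n\ge2$, the SM functors $T\mapsto F_n(T^{(1)})$ and $F_{n-1}$ are isomorphic.
\end{enumerate}
\end{definition}

By uniqueness in Lemma \ref{lem:extend}(1), the isomorphism in (2) extends to $\cT_{n-2}$.

\begin{example}\label{ex:Newton}
Let $p\ge\max(h,2h-4)$. The following is contained in \cite[Theorem 1 and \S1]{Ne}. Restriction to a principal $SL_2$ gives functors $\Tilt(G)\to\Tilt(SL_2)\to\Ver_{p^n}$. The quotient of $\Tilt(G)$ by the kernel of the composite has an abelian envelope $\Ver_{p^n}(G)$, with an induced tensor functor to $\Ver_{p^n}$. The functor $F_n:\Tilt(G)\to\Ver_{p^n}(G)$ does not annihilate $St_{n-1}$, and $F_1$ annihilates $T(\nu)$ precisely when $\nu$ is outside the fundamental alcove. There are inclusions $\Ver_{p^{n-1}}(G)\subset\Ver_{p^n}(G)$ satisfying (2).

It follows that $F_n(St_n)\cong F_n(St_{n-1})\otimes F_1(St_1)=0$. By Proposition \ref{prop:isolate}, the categories $\Ver_{p^n}(G)$ form a tower. This includes $\Ver_{p^n}=\Ver_{p^n}(SL_2)$ for all $p$.
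\end{example}

\begin{prop}\label{prop:tower}
A tower for $G$ exists in every characteristic.
\end{prop}
\begin{proof}
Consider the homomorphism $SL_2\to G$ attached to a simple root. Restriction along it preserves tilting modules \cite[II.4.24]{Ja} and commutes with Frobenius twists. The restriction of $St_m$ is projective over the $m$-th Frobenius kernel of $SL_2$, and it has the $m$-th Steinberg module of $SL_2$ as a summand \cite[II.2.11]{Ja}. In particular, $\cT_m$ restricts into the corresponding category for $SL_2$. By Example \ref{ex:Newton} for $SL_2$, the functors
$$E_n:\Tilt(G)\to\Tilt(SL_2)\to\Ver_{p^n}\subset\Ver_{p^\infty}=\bigcup_i\Ver_{p^i}$$
therefore satisfy $E_n(St_{n-1})\ne0$, $E_n(St_n)=0$ and $E_n(T^{(1)})\cong E_{n-1}(T)$.

Let $\cO_n=\cO_{E_n}$ and $F_n=\hat E_n$ be as in Section \ref{ssec:crit}. Let $\cV_n$ be the tensor category of subquotients of the comodules $F_n(T)$. Condition (1) holds by Proposition \ref{prop:isolate}.

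The comodules $F_n(T^{(1)})$ define a natural monoidal coaction of $\cO_n$ on $E_{n-1}$, and hence a Hopf algebra morphism $\iota:\cO_{n-1}\to\cO_n$. Corestriction along $\iota$ sends $F_{n-1}(T)$ to $F_n(T^{(1)})$, which lies in $\cV_n$. It remains to show that $\iota$ is a monomorphism, for then corestriction is fully faithful with image closed under subquotients.

The modules $St_1\otimes T^{(1)}$ form a direct summand of the category $\Tilt(G)$, equivalent to $\Tilt(G)$. On it, $E_n$ is $B\otimes E_{n-1}$ with $B=E_n(St_1)\ne0$. So the corresponding coend $B^*\otimes B\otimes\cO_{n-1}$ is a direct summand of $\cO_n$. As $F_n$ is monoidal on $\cT_{n-1}$, the inclusion of this summand factors through $\id_{B^*\otimes B}\otimes\iota$. Hence $\iota$ is a monomorphism.
\end{proof}

\subsection{The Frobenius functor}
Every tensor category $\cV$ has an additive symmetric monoidal Frobenius functor $\Fr:\cV\to\cV\boxtimes\Ver_p$, which commutes with tensor functors \cite{EO}. We regard $\cV$ as a subcategory of the target. The components of $\Fr(X)$ are subquotients of $X^{\otimes p}$, formed from kernels and images of elements of $kS_p$. The monoidal structure is induced by the shuffle isomorphism $X^{\otimes p}\otimes Y^{\otimes p}\cong(X\otimes Y)^{\otimes p}$.

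The functor $\Fr$ is semilinear with respect to $\lambda\mapsto\lambda^p$. On $\Rep(G)$ it is given by $M\mapsto(\sigma M)^{(1)}$, where $\sigma$ is the semilinear monoidal autoequivalence defined by the $\mathbb F_p$-form. Note that $\sigma$ preserves weights. When taking limits we twist the linear structures of the categories $\cV_n$ so that the transition functors become linear, as in \cite[\S4.3]{CEH}.

\begin{theorem}\label{thm:limit}
Let $(\cV_n,F_n)$ be a tower for $G$. For $n\ge2$ and $r<b_{n-2}$, the Frobenius functor restricts to an equivalence $\cV_n^r\to\cV_{n-1}^r$. With the termwise tensor product,
$$\cC=\varinjlim_r\varprojlim_n\cV_n^r$$
is a tensor category equivalent to $\Rep(G)$.
\end{theorem}
\begin{proof}
For $M\in\Rep^r(G)$ we have $|M^{\otimes p}|\le pr<b_{n-1}$. In this range $F_n$ is exact and respects tensor products and braidings. By the above description of $\Fr$, compare \cite[Lemma 4.3.1]{CEH}, we obtain natural isomorphisms
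\begin{equation}\label{eq:Fr}
\Fr(F_nM)\cong F_n((\sigma M)^{(1)})\cong F_{n-1}(\sigma M),
\end{equation}
compatible with all tensor products that stay in $\Rep^r(G)$. By Theorem \ref{thm:equiv}, $F_n$ and $F_{n-1}\circ\sigma$ are equivalences from $\Rep^r(G)$ to $\cV_n^r$ and $\cV_{n-1}^r$. This proves the first claim.

By \eqref{eq:Fr}, the assignment $M\mapsto(F_n(\sigma^{-n}M))_{n\gg0}$ is an equivalence $\Rep^r(G)\to\varprojlim_n\cV_n^r$. These equivalences commute with the inclusions for increasing $r$, with the tensor products $\Rep^r(G)\times\Rep^s(G)\to\Rep^{r+s}(G)$, and with the braidings. Their colimit is an SM equivalence $\Rep(G)\to\cC$.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
Let $G$ be semisimple and simply connected, and let $p\ge\max(h,2h-4)$.
\begin{enumerate}
\item If $r\ge p^m\ell$, the functor $\Tilt^r(G)\to\Ver_{p^{m+1}}(G)$ has no exact faithful extension to $\Rep^r(G)$.
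\item If $n\ge2$ and $r\ge p^{n-2}\ell$, then $\Fr$ annihilates a non-zero object of $\Ver_{p^n}(G)^r$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a simple factor with Coxeter number $h$. It has a dominant weight $\nu$ of level $\ell$. Indeed, if $\ell$ is even we take $\nu=\frac\ell2\alpha_0$. If $\ell$ is odd, then $h$ is odd or $p=h=2$, so the factor has type $A$, and we take $\ell$ times the first fundamental weight. As $\langle\nu+\rho,\alpha_0^\vee\rangle=p$, we have $F_1(T(\nu))=0$.

(1) The module $Y=T(\nu)^{(m)}$ has level $p^m\ell$, and $F_{m+1}(Y)\cong F_1(T(\nu))=0$. Represent $Y$ by a bounded complex $T^\bullet$ over $\Tilt^r(G)$. Every exact extension sends $Y$ to $H^0(F_{m+1}T^\bullet)=F_{m+1}(Y)=0$.

(2) By Lemma \ref{lem:extend}(3), $X=F_n(T(\nu)^{(n-2)})\cong F_2(T(\nu))$ is a non-zero object of $\Ver_{p^n}(G)^r$. Since $F_1(T(\nu))=0$, the restriction of $T(\nu)$ to the principal $SL_2$ is a summand of $St_1\otimes T$ for some tilting $SL_2$-module $T$. Now $\Fr$ is additive and monoidal, and commutes with the faithful functor $\Ver_{p^2}(G)\to\Ver_{p^2}$. So $\Fr(X)=0$ will follow from $\Fr(F_2St_1)=0$ for the group $SL_2$, which we now check.

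Let $V$ be the natural $SL_2$-module. If $p>2$, then \eqref{eq:Fr} gives $\Fr(F_2V)\cong F_1V$. The class of $St_1$ in the split Grothendieck ring of $\Tilt(SL_2)$ is a polynomial in $[V]$. So $[\Fr(F_2St_1)]=[F_1St_1]=0$.

If $p=2$, then $St_1=V$, and $\Fr(F_2V)$ is the cohomology of $F_2(1+\gamma)$ on $F_2(V\otimes V)$, where $\gamma$ is the flip. The composition factors of $V\otimes V$ are $k,V^{(1)},k$, all in $\cT_1$, and $F_2(V^{(1)})\cong F_1V=0$. So $F_2(V\otimes V)$ has length two. The morphism $1+\gamma$ is the composite of evaluation and coevaluation, so $F_2(1+\gamma)$ has image $\unit$. Hence the cohomology is zero.
\end{proof}

\begin{remark}\label{rem:small}
For arbitrary $p$, the functor $F_{m+1}$ of Proposition \ref{prop:tower} isolates $St_m$ and annihilates $St_{m+1}$, whose level is less than $p^{m+1}(h-1)$. So in all cases the bound in Theorem \ref{thm:equiv} is optimal up to a factor independent of $m$. We do not know whether, for $p<h$, that theorem holds in the whole range $r<p^m$.
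\end{remark}

\end{document}
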